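# A short proof of instability in the quasineutral limit of the one-dimensional Vlasov–Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan and Hauray proved that the quasineutral limit of the Vlasov–Poisson equation fails near Penrose-unstable profiles, in arbitrarily short time and in arbitrarily weak norms. We give a short, self-contained proof, using the explicit initial data $\mu(v+\delta\cos 2\pi nx)$. The proof needs no eigenfunctions, semigroup bounds, high-order approximate solutions or Sobolev estimates on the solution.

## 1. Introduction

### The theorem

On $\mathbb T\times\mathbb R$, with $\mathbb T=\mathbb R/\mathbb Z$, consider
$$
\partial_t f^\varepsilon+v\,\partial_x f^\varepsilon+E^\varepsilon\partial_v f^\varepsilon=0,\qquad
\varepsilon^2\partial_xE^\varepsilon=\rho^\varepsilon-1,\qquad 
\rho^\varepsilon=\int f^\varepsilon\,dv, \tag{1}
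$$
where $E^\varepsilon=-\partial_xV^\varepsilon$ has mean zero.

Throughout, $\mu(v)$ is a *smooth profile*: $\mu\ge0$, $\int\mu=1$, and $\mu\in W^{s,1}(\mathbb R)$ for every $s$. We assume the *Penrose instability criterion* of [HH, Definition 1.1]: $\mu$ has a local minimum, attained on $I=[v_1,v_2]$, and
$$
\int_{\mathbb R}\frac{\mu(v)-\mu(\bar v)}{(v-\bar v)^2}\,dv>0\qquad\text{for all }\bar v\in I. \tag{2}
$$
Here $I$ is a single point unless the minimum is flat, in which case it is the whole interval of constancy.

**Theorem.** *There is $c>0$, depending only on $\mu$, with the following property. For all $s,N\in\mathbb N$ there are a sequence $\varepsilon\to0$, integers $n_\varepsilon$, amplitudes $\delta_\varepsilon>0$ and times $t_\varepsilon=O(\varepsilon|\log\varepsilon|)$ such that the solution of (1) with*
$$
f^\varepsilon(0,x,v)=\mu\big(v+\delta_\varepsilon\cos 2\pi n_\varepsilon x\big)
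$$
*satisfies $\|f^\varepsilon(0)-\mu\|_{W^{s,1}}\le\varepsilon^N$ and*
$$
\|\rho^\varepsilon(t_\varepsilon)-1\|_{L^1}\ge c,\qquad 
\varepsilon\|E^\varepsilon(t_\varepsilon)\|_{L^1}\ge c,\qquad
\iint\big(\mu-f^\varepsilon(t_\varepsilon)\big)\,\mu\,dx\,dv\ge c. \tag{3}
$$

This contains the main theorem of Han-Kwan and Hauray [HH, Theorem 2.1] in full. The data are nonnegative and have mass one. For every $\alpha<1$ we eventually have $t_\varepsilon\le\varepsilon^\alpha$. The first two bounds in (3) give part (i) of that theorem. The third tests $f^\varepsilon-\mu$ against the fixed smooth function $\mu$, so
$$
\|f^\varepsilon(t_\varepsilon)-\mu\|_{W^{-r,1}}\ge c/\|\mu\|_{W^{r,\infty}}\qquad(r=0,1,2,\dots).
$$
Norms of positive order dominate the $L^1$ norm. We therefore get instability in $W^{r,1}$ for every $r\in\mathbb Z$, which is part (ii).

As in [HH], the statement concerns a sequence $\varepsilon\to0$. Its proof occupies Sections 2–4. Section 5 is an optional complement showing that it holds for *every* sufficiently small $\varepsilon$.

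### Previous results

The linear criterion is due to Penrose [P]. Guo and Strauss [GS1] proved nonlinear instability of symmetric double-humped profiles in a weighted $C^1$ norm. Grenier [G1] observed that, by scaling, such instabilities should destroy the quasineutral limit.

Han-Kwan and Hauray [HH] proved this under an extra hypothesis on $\mu'/\mu$, the $\delta$- or $\delta'$-condition, which keeps their data nonnegative. Their proof combines Degond's spectral theory [D] with Grenier's high-order approximation scheme [G2]. Han-Kwan and Nguyen [HN] extended that method to three dimensions and to the Vlasov–Maxwell system.

Baradat [B] treated measure-valued profiles without the extra hypothesis, with a weaker "almost Lyapunov" conclusion. The recent monograph of Baradat, Ertzbischoff and Han-Kwan [BEH, §§3.6–3.7] obtains nonlinear instability of rough profiles from an abstract theory of multiphase systems. Removing the $\delta$- and $\delta'$-conditions is among its stated aims. We do not need these conditions either, but we claim no priority for their removal, and we do not treat rough profiles.

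### What is new

The contribution is the proof. We perturb $\mu$ by a velocity kick instead of an eigenfunction. A kick is an impulsive electric field, so its linear response is the resolvent kernel of the field equation. The same kernels propagate the nonlinear error. It is therefore enough to choose a kernel with more than half the largest growth rate, and that rate never has to be identified with a spectral quantity. The kick also preserves positivity and the $L^2$ norm.

| Step in [HH] | Replacement here |
|---|---|
| Spectrum, dominant eigenvalue, semigroup bounds in $W^{s,1}$ | Growth rates of scalar kernels (Lemma 2) |
| Approximate solution of high order | One quadratic estimate (Lemma 3) |
| Real parts, $\delta$/$\delta'$-conditions, truncation, interpolation | Not needed |
| Second corrector, computed to reach negative norms | Conservation of the $L^2$ norm |

Several ingredients are borrowed. The Volterra formulation is classical in Landau damping; see [MV]. The continuity argument is of Guo–Strauss type [GS2]. Lin [L] used the extra regularity of the field to overcome the loss of a velocity derivative. Working with times of near-maximal growth instead of eigenvectors is in the spirit of [He, §5.1]. Lemma 1 is Penrose's result, which we reprove along the lines of [HH].

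## 2. The linear response

Let $\hat\mu(\eta)=\int e^{-i\eta v}\mu(v)\,dv$. This function decays faster than any power, so $\kappa=\int_0^\infty t|\hat\mu(t)|\,dt$ is finite. Write $(F*H)(t)=\int_0^tF(t-\tau)H(\tau)\,d\tau$. For real $p\neq0$ and $t\ge0$, set
$$
K_p(t)=t\,\hat\mu(pt),\qquad R_p=K_p-K_p*K_p+K_p*K_p*K_p-\cdots .
$$
Since $|K_p(t)|\le t$, the series converges locally uniformly and $|R_p(t)|\le\sinh t$. Also $R_{-p}=\overline{R_p}$ and
$$
R_p+K_p*R_p=K_p. \tag{4}
$$
Thus $u+K_p*u=F$ implies $u=F-R_p*F$. Since $\|K_p\|_{L^1(\mathbb R_+)}=\kappa/p^2$, the series also gives
$$
\|R_p\|_{L^1(\mathbb R_+)}\le 2\kappa/p^2\qquad\text{if }p^2\ge2\kappa. \tag{5}
$$

Call $(p,\lambda)$ a *root* if $p>0$, $\operatorname{Re}\lambda>0$ and $\int_0^\infty e^{-\lambda t}K_p(t)\,dt=-1$.

**Lemma 1 (Penrose).** *A root exists.*

*Proof.* The function $G(z)=-\int_0^\infty t\hat\mu(t)e^{izt}\,dt$ is continuous on $\{\operatorname{Im}z\ge0\}$. By a change of variable,
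$$
(p,-ipz)\text{ is a root}\iff p>0,\quad \operatorname{Im}z>0,\quad G(z)=p^2. \tag{6}
$$
Fourier inversion and Fubini's theorem give, respectively,
$$
\operatorname{Im}G(\xi)=\pi\mu'(\xi)\quad(\xi\in\mathbb R),\qquad 
G(z)=\int\frac{\mu(v)}{(v-z)^2}\,dv\quad(\operatorname{Im}z>0).
$$
Let $\bar v\in I$. In the last integral we may replace $\mu$ by $\mu-\mu(\bar v)$. Put $z=\bar v+iy$ and let $y\downarrow0$. Since $\mu'(\bar v)=0$, dominated convergence shows that $G(\bar v)$ is the integral in (2). Hence $\operatorname{Re}G>0$ on some rectangle $[v_1-\eta,v_2+\eta]+i[0,\eta]$.

Because $I$ is a local minimum and a maximal interval of constancy, there are $\xi_\pm\in[v_1-\eta,v_2+\eta]$ with $\mu'(\xi_-)<0<\mu'(\xi_+)$. For small $y>0$, the function $\operatorname{Im}G$ therefore changes sign on the segment from $\xi_-+iy$ to $\xi_++iy$. At some point of this segment $G$ is real and positive, and (6) applies. ∎

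**Lemma 2.** *There are $k,\beta,B>0$ such that $e^{-\beta t}R_k(t)$ is unbounded and*
$$
\sum_{p\in k\mathbb Z\setminus\{0\}}\int_0^\infty e^{-2\beta t}|R_p(t)|\,dt\le B. \tag{7}
$$

*Proof.* Define
$$
\gamma(p)=\limsup_{t\to\infty}\frac{\log|R_p(t)|}{t},\qquad \Gamma=\sup_{p>0}\gamma(p)\le1 .
$$
If $(p,\lambda)$ is a root, then $\gamma(p)\ge\operatorname{Re}\lambda$. Otherwise we could take the Laplace transform of (4) at $\lambda$ and obtain $0=-1$. So $\Gamma>0$, and we can choose $k,\beta>0$ with
$$
\Gamma/2<\beta<\gamma(k).
$$
Then $e^{-\beta t}R_k(t)$ is unbounded. Each integral in (7) is finite because $2\beta>\Gamma$, and the sum converges by (5). ∎

## 3. The nonlinear response to a kick

We work first with the unscaled system
$$
\partial_tg+v\,\partial_xg+E\,\partial_vg=0,\qquad \partial_xE=\rho-1,\qquad \rho=\int g\,dv,\qquad \int E\,dx=0. \tag{8}
$$
Here $x\in\mathbb R/(2\pi/k)\mathbb Z$, and $dx$ is normalized to have mass one. For $p\in k\mathbb Z$ we write $u_p=\int e^{-ipx}u\,dx$. The datum is
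$$
g(0,x,v)=\mu\big(v+\delta\phi(x)\big),\qquad \phi(x)=\cos kx,\qquad\delta>0.
$$
It has $\rho(0)=1$ and $E(0)=0$. There is a unique global classical solution, and on bounded time intervals $g$ and $\nabla_{x,v}g$ are dominated by an integrable function of $v$. These standard facts, proved in the Appendix, justify the calculations below.

Put
$$
m=\|\mu'\|_{L^1},\qquad w(t)=\delta+\int_0^t\|E(\tau)\|_\infty\,d\tau,\qquad \|u\|_*=\int\sup_x|u(x,v)|\,dv .
$$
Up to time $t$, the kick and the field together change the velocity of a particle by at most $w(t)$. Thus $g(t,x,v)$ is the value of $\mu$ at a point within $w(t)$ of $v$. It follows that
$$
|g(t,x,v)-\mu(v)|\le\int_{v-w(t)}^{v+w(t)}|\mu'|,\qquad\text{and hence}\qquad \|g(t)-\mu\|_*\le2m\,w(t). \tag{9}
$$

**Lemma 3.** *There is a continuous function $S(t,x)$, of mean zero in $x$, such that*
$$
E_p+K_p*E_p=\delta\phi_pK_p+S_p\quad(p\in k\mathbb Z\setminus\{0\}),\qquad 
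\|S(t)\|_\infty\le2m\int_0^tw(\tau)^2\,d\tau. \tag{10}
$$

*Proof.* Let $P$ denote subtraction of the mean in $x$. For a function $u(x,v)$, define
$$
A_tu=t\,P\int u(x-vt,v)\,dv .
$$
Then $\|A_tu\|_\infty\le2t\|u\|_*$. Integrating $\frac{d}{dv}[u(x-vt,v)]$ over $\mathbb R$ gives
$$
\int(\partial_vu)(x-vt,v)\,dv=\partial_xA_tu. \tag{11}
$$
So a velocity derivative becomes a space derivative, which the Poisson equation will remove.

Let $\mu^a(x,v)=\mu(v+a\phi(x))$, so that $g(0)=\mu+\int_0^\delta\partial_v(\phi\mu^a)\,da$. Duhamel's formula for free transport reads
$$
g(t,x,v)=\mu(v)+\int_0^\delta[\partial_v(\phi\mu^a)](x-vt,v)\,da-\int_0^t[\partial_v(Eg)]\big(\tau,x-v(t-\tau),v\big)\,d\tau .
$$
Integrate in $v$, and use (11) and $\partial_xE=\rho-1$. Since $E$ and $A_tu$ have mean zero,
$$
E(t)=\int_0^\delta A_t(\phi\mu^a)\,da-\int_0^tA_{t-\tau}\big(E(\tau)g(\tau)\big)\,d\tau .
$$
For any function $\psi(x)$ we have $(A_t(\psi\mu))_p=K_p(t)\psi_p$. The identity in (10) therefore holds with
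$$
S(t)=\int_0^\delta A_t\big(\phi\,(\mu^a-\mu)\big)\,da-\int_0^tA_{t-\tau}\big(E(\tau)(g(\tau)-\mu)\big)\,d\tau .
$$
As in (9), $\|\mu^a-\mu\|_*\le2ma$. Using (9), $\|E\|_\infty=w'$ and $w(0)=\delta$, and then integrating by parts, we find
$$
\|S(t)\|_\infty\le2mt\delta^2+4m\int_0^t(t-\tau)\,w'(\tau)w(\tau)\,d\tau=2m\int_0^tw(\tau)^2\,d\tau.\qquad∎
$$

**Proposition 4.** *Assume (7). There is $\theta\in(0,1)$, depending only on $m,\beta,B$, with the following property. Let $\Lambda\ge1$, and suppose that $T$ is the first time at which $e^{-\beta T}|R_k(T)|=\Lambda$. Then the solution with $\delta=\theta e^{-\beta T}/\Lambda$ satisfies*
$$
|E_k(T)|\ge\theta/4,\qquad w(T)\le1 .
$$

*Proof.* By (4) and (10), $E_p=\delta\phi_pR_p+S_p-R_p*S_p$. Hence
$$
E(t,x)-\delta\operatorname{Re}\big(R_k(t)e^{ikx}\big)=S(t,x)-\sum_{p\in k\mathbb Z\setminus\{0\}}(R_p*S_p)(t)\,e^{ipx}. \tag{12}
$$
The series converges absolutely, by (7) and $|S_p|\le\|S\|_\infty$. Set
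$$
b=1+\frac2\beta,\qquad C_0=\frac{(1+B)mb^2}{\beta},\qquad \theta=\min\Big(\frac1b,\frac1{4C_0}\Big),\qquad y(t)=\theta e^{\beta(t-T)} .
$$
By the choice of $T$ and $\delta$, we have $\delta\le y$ and $\delta|R_k|\le y$ on $[0,T]$, and $\delta|R_k(T)|=\theta$.

Suppose that $\|E\|_\infty\le2y$ on an interval $[0,t_*]\subset[0,T]$. On that interval $w\le by$, so (10) gives $\|S\|_\infty\le mb^2y^2/\beta$. Since $y(t-\tau)^2=e^{-2\beta\tau}y(t)^2$, it follows from (7) and (12) that
$$
\big\|E(t)-\delta\operatorname{Re}\big(R_k(t)e^{ikx}\big)\big\|_\infty\le C_0\,y(t)^2\le\tfrac14\,y(t)\qquad(0\le t\le t_*). \tag{13}
$$
In particular $\|E\|_\infty\le\frac54y$ on $[0,t_*]$, which improves the assumed bound. As $E(0)=0$, continuity shows that these estimates hold on all of $[0,T]$.

Thus $w(T)\le b\theta\le1$. Taking the $k$-th Fourier coefficient in (13) at $t=T$ gives $|E_k(T)|\ge\theta/2-\theta/4$. ∎

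## 4. Proof of the theorem

Take $k,\beta,B$ from Lemma 2. The function $e^{-\beta t}|R_k(t)|$ is continuous, vanishes at $0$ and is unbounded. So Proposition 4 applies for every $\Lambda\ge1$.

**Lower bounds.** Since $\rho_k=ikE_k$,
$$
\|E(T)\|_{L^1}\ge\theta/4,\qquad \|\rho(T)-1\|_{L^1}\ge k\theta/4. \tag{14}
$$
By (9) and $w(T)\le1$, the difference $|g(T)-\mu|$ is bounded by the fixed integrable function $v\mapsto\int_{v-1}^{v+1}|\mu'|$. Choose $L$, independent of $\Lambda$, so that this function has integral at most $k\theta/8$ over $\{|v|>L\}$. By (14) and the Cauchy–Schwarz inequality,
$$
k\theta/4\le\|g(T)-\mu\|_{L^1}\le\sqrt{2L}\,\|g(T)-\mu\|_{L^2}+k\theta/8 .
$$
The kick and the Vlasov flow both preserve Lebesgue measure, so $\|g(T)\|_{L^2}=\|\mu\|_{L^2}$. Expanding the square, we obtain
$$
\iint\big(\mu-g(T)\big)\mu\,dx\,dv=\frac12\|g(T)-\mu\|_{L^2}^2\ge\frac{(k\theta)^2}{256L}. \tag{15}
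$$

**Scaling.** For an integer $n\ge1$, put $\varepsilon=k/(2\pi n)$. Then
$$
f^\varepsilon(t,x,v)=g(t/\varepsilon,x/\varepsilon,v),\qquad E^\varepsilon(t,x)=\varepsilon^{-1}E(t/\varepsilon,x/\varepsilon)
$$
is the solution of (1) with datum $\mu(v+\delta\cos2\pi nx)$. Averages in $x$ are unchanged by this scaling. Hence (14) and (15) give (3) at $t_\varepsilon=\varepsilon T$, with $c$ depending only on $\mu$. Since $\delta\le1$, the chain rule gives
$$
\|f^\varepsilon(0)-\mu\|_{W^{s,1}}\le C_s\|\mu\|_{W^{s+1,1}}\,\delta\,n^s. \tag{16}
$$

Now let $\Lambda\to\infty$ along a sequence, so that $\delta\le1/\Lambda\to0$. Set $q=s+N+1$ and $n=\lfloor\delta^{-1/q}\rfloor$. Then $\varepsilon\to0$ and $\delta\le n^{-q}$. The right side of (16) is $O(\varepsilon^{N+1})$, so it is eventually at most $\varepsilon^N$. Finally,
$$
\beta T\le\log(1/\delta)\le q\log(n+1),
$$
so $t_\varepsilon=O(\varepsilon|\log\varepsilon|)$. The theorem is proved. ∎

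## 5. Complement: every small $\varepsilon$

The proof in [HH] uses the values $\varepsilon=1/(jM)$, $j\in\mathbb N$, for a fixed period $M$. One classical result lets us cover all values.

**Paley–Wiener theorem** [GLS, Chapter 2, Theorem 4.1]. *If $K\in L^1(\mathbb R_+)$ and $1+\int_0^\infty e^{-\lambda t}K(t)\,dt\ne0$ for all $\operatorname{Re}\lambda\ge0$, then the solution $R$ of $R+K*R=K$ belongs to $L^1(\mathbb R_+)$.*

**Proposition 5.** *The conclusion of the theorem holds for every sufficiently small $\varepsilon>0$.*

*Proof.* Let $\Gamma'$ be the supremum of $\operatorname{Re}\lambda$ over all roots. By Lemma 1 and the proof of Lemma 2, $0<\Gamma'\le1$. Choose a root $(k_0,\lambda_0)$ and numbers $\beta,\sigma$ with
$$
\Gamma'/2<\beta<\sigma<\operatorname{Re}\lambda_0 .
$$
In the upper half-plane $G$ is holomorphic and nonconstant, hence an open map. By (6), there is a compact neighbourhood $J\subset(0,\infty)$ of $k_0$ such that each $k\in J$ has a root $(k,\lambda)$ with $\operatorname{Re}\lambda\ge\sigma$.

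*The bound (7) is uniform on $J$.* Let $\mathcal A$ be the convolution Banach algebra $L^1(\mathbb R_+,e^{-2\beta t}dt)$ with a unit adjoined. For every $p>0$, the Paley–Wiener theorem applies to $e^{-2\beta t}K_p$, because $2\beta>\Gamma'$. So $1+K_p$ is invertible in $\mathcal A$, with inverse $1-R_p$.

The map $p\mapsto K_p\in\mathcal A$ is continuous by dominated convergence, and inversion is continuous. Hence $\|R_p\|_{\mathcal A}$ is bounded on compact subsets of $(0,\infty)$. Together with (5), this gives (7) with a single $B$ for all $k\in J$.

*The time $T$ is uniformly $O(\log\Lambda)$.* Fix $k\in J$ and a root $(k,\lambda)$ as above. Let $H(t)=\int_t^\infty e^{-\lambda\tau}K_k(\tau)\,d\tau$. Then $H(0)=-1$ and $|H(t)|\le\kappa k^{-2}e^{-t\operatorname{Re}\lambda}$. Multiplying (4) by $e^{-\lambda\tau}$ and integrating over $[0,t]$ gives
$$
1=-H(t)+\int_0^te^{-\lambda\tau}R_k(\tau)H(t-\tau)\,d\tau .
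$$
Therefore
$$
e^{\sigma t}\le\kappa k^{-2}\Big(1+\int_0^t|R_k(\tau)|\,d\tau\Big).
$$
Let $\Lambda\ge2$. If $|R_k(\tau)|\le\Lambda e^{\beta\tau}$ on $[0,t]$, this forces $e^{(\sigma-\beta)t}\le\kappa k^{-2}(1+1/\beta)\Lambda$. So the time $T$ of Proposition 4 exists, and $T\le C\log\Lambda$ uniformly for $k\in J$.

*Conclusion.* Given a small $\varepsilon$, take
$$
n=\lfloor k_0/(2\pi\varepsilon)\rfloor,\qquad k=2\pi n\varepsilon\in J,\qquad \Lambda=\varepsilon^{-(s+N+1)}.
$$
The constants $\theta$ and $L$ can be chosen independently of $k\in J$. Since $\delta\le1/\Lambda$ and $T=O(|\log\varepsilon|)$, estimates (14)–(16) give the result. ∎

## Appendix. Existence and uniqueness

Global well-posedness in one dimension is classical, and the statement in [HH] presupposes it. We include the argument for our data because we have assumed no velocity moments.

Fix $T_0>0$ and any spatial period $\ell$ of the datum, and put $W=\delta+\ell T_0$. Let $\mathcal X$ be the set of continuous $\ell$-periodic fields $E(t,x)$, $0\le t\le T_0$, that satisfy $|E|\le\ell$ and are $2mW$-Lipschitz in $x$. It is complete for the uniform norm. For $E\in\mathcal X$, let $g$ be the datum transported by the flow of $(v,E)$. Let $\Phi E$ be the mean-zero primitive of $\rho-1$.

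The flow preserves measure, so $\rho\ge0$ has mean one, and hence $|\Phi E|\le\ell$. Estimate (9) uses only the transport equation. It shows that $|\rho-1|\le2mW$ and, by dominated convergence, that $\rho$ is continuous. Thus $\Phi$ maps $\mathcal X$ to itself.

The function
$$
\mu^*(v)=\sup_{|u-v|\le W}|\mu'(u)|\le|\mu'(v)|+\int_{v-W}^{v+W}|\mu''|
$$
is integrable. For $E,\tilde E\in\mathcal X$, Gronwall's inequality for the characteristics gives
$$
|g-\tilde g|(t,x,v)\le C\mu^*(v)\int_0^t\|E-\tilde E\|_\infty\,d\tau .
$$
Hence $\|(\Phi E-\Phi\tilde E)(t)\|_\infty\le C'\int_0^t\|E-\tilde E\|_\infty\,d\tau$. Some iterate of $\Phi$ is then a contraction, so $\Phi$ has a unique fixed point.

For this fixed point $\partial_xE=\rho-1$ is continuous. The flow and $g$ are therefore $C^1$, and $|\nabla_{x,v}g|\le C\mu^*(v)$. The function $g$ itself is dominated by (9). Finally, the same bounds place the field of any solution with bounded density in $\mathcal X$, which gives uniqueness. None of the constants in this appendix enters the estimates of Sections 2–5.

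## References

[B] A. Baradat, *Nonlinear instability in Vlasov type equations around rough velocity profiles*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020); arXiv:1811.01350.

[BEH] A. Baradat, L. Ertzbischoff and D. Han-Kwan, *Multiphasic formulation of Vlasov equations and applications*, arXiv:2609.12659 (2026).

[D] P. Degond, *Spectral theory of the linearized Vlasov–Poisson equation*, Trans. Amer. Math. Soc. 294 (1986), 435–453.

[G1] E. Grenier, *Limite quasineutre en dimension 1*, Journées "Équations aux Dérivées Partielles" (Saint-Jean-de-Monts, 1999), Exp. II.

[G2] E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000), 1067–1091.

[GLS] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[GS1] Y. Guo and W. A. Strauss, *Nonlinear instability of double-humped equilibria*, Ann. Inst. H. Poincaré Anal. Non Linéaire 12 (1995), 339–352.

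[GS2] Y. Guo and W. A. Strauss, *Instability of periodic BGK equilibria*, Comm. Pure Appl. Math. 48 (1995), 861–894.

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[HH] D. Han-Kwan and M. Hauray, *Stability issues in the quasineutral limit of the one-dimensional Vlasov–Poisson equation*, Comm. Math. Phys. 334 (2015), 1101–1152; arXiv:1311.6397.

[HN] D. Han-Kwan and T. T. Nguyen, *Nonlinear instability of Vlasov–Maxwell systems in the classical and quasineutral limits*, SIAM J. Math. Anal. 48 (2016); arXiv:1506.08537.

[L] Z. Lin, *Nonlinear instability of periodic BGK waves for Vlasov–Poisson system*, Comm. Pure Appl. Math. 58 (2005), 505–528.

[MV] C. Mouhot and C. Villani, *On Landau damping*, Acta Math. 207 (2011), 29–201.

[P] O. Penrose, *Electrostatic instabilities of a uniform non-Maxwellian plasma*, Phys. Fluids 3 (1960), 258–265.
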